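# A Pauli Bound on Gauge Field and Fermion Production during Axion Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive upper bounds on the gauge field, chiral charge and friction generated by a rolling axion in the presence of a massless fermion of charge $e$. Earlier bounds rest on a stationary attractor, uniform parallel fields and a particular Schwinger current. We remove all three assumptions. The main tool is a lower bound on the energy of any fermion state in an arbitrary classical gauge field, including the Dirac sea. Let $\mu=\dot\phi/f$ be the chiral chemical potential set by the axion. Averaged over many e-folds, the energy and chiral charge densities cannot exceed the degenerate Fermi gas values $\mu^4/4\pi^2$ and $\mu^3/3\pi^2$, up to explicit corrections that vanish at weak coupling. Slightly weaker bounds hold at every instant. The two constants are optimal: they are approached by a solution of chiral magnetohydrodynamics, in which $\mathbf E\cdot\mathbf B$ exceeds the bound of Domcke and Mukaida by a factor $6\pi^2/e^2$. For the commonly used instantaneous Schwinger currents we prove their smaller bounds without an attractor or uniform fields. As an application, gauge friction cannot dominate slow roll unless $\dot\phi\gtrsim3f^2$.

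## 1 Introduction

A pseudo-scalar inflaton $\phi$ coupled to the Chern–Simons (CS) density of an Abelian gauge field amplifies one helicity of that field [1]. The amplification is exponential in a parameter $\xi\propto\dot\phi/H$. It underlies proposals for magnetogenesis, baryogenesis and inflation on steep potentials [2]. How much of this survives in a realistic model depends on the charged fermions, which the amplified field creates and which then screen it.

Domcke and Mukaida [3] obtained the current of a massless fermion in uniform, parallel fields,

$$J=\frac{e^3}{6\pi^2H}\,EB\coth\frac{\pi B}{E}.\tag{1.1}$$

Postulating a stationary attractor, they restricted the fields to a curve in the $(E,B)$ plane. At large $\xi$, the maxima on this curve are

$$B\lesssim3\pi^2\,\frac{\xi^2H^2}{e^3},\qquad EB\lesssim\frac{64\pi^4}{3}\,\frac{\xi^3H^4}{e^6}.\tag{1.2}$$

Later work added fermion masses [4], time dependence and non-collinear fields [5, 6], and the evolution of the chiral charge [7]. Lattice simulations now follow inhomogeneous fields and plasma flows [8]. Each of these treatments adopts a model for the current, and different models can change the gauge field energy by more than an order of magnitude [6].

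In this paper we ask which bounds hold whatever the current is. The inflaton can do work on the gauge field only through $\mathbf E\cdot\mathbf B$, and the anomaly turns the same quantity into chiral charge. The Pauli principle makes that charge increasingly expensive to store. We turn this observation into inequalities valid for arbitrary field configurations and fermion states. They are Eqs. (4.2) and (4.5), and they rest on the energy inequality (3.1).

Several ingredients have precedents. The Fermi energy of an anomalous charge drives the known instabilities of chiral matter [9]. The screening of axion friction by chiral charge is well studied in thermal plasmas [10], and a rolling axion has recently been coupled to the chiral plasma instability [11]. Closest to our argument, Ghoshal and Strumia [12] eliminate the sphaleron rate between the energy and charge balances of a stationary ideal gas. Our contribution is an inequality that needs neither stationarity nor a thermal state, together with the bounds that follow from it. Its proof uses gauge-covariant magnetic perturbation theory [13]. The idea of paying for magnetic error terms with the Maxwell energy comes from work on the stability of matter [14].

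Sec. 2 introduces the model and its conservation equations. Sec. 3 proves the energy inequality. Sec. 4 derives the bounds, shows that two of them are optimal, and compares them with Eq. (1.2). Sec. 5 discusses inflation and leptogenesis, and Sec. 6 concludes. Two technical steps are given in App. A.

## 2 Setup

### 2.1 Toy model

We use the model of Ref. [3] in a flat, expanding FLRW background:

$$\mathcal L=\frac12(\partial\phi)^2-V(\phi)-\frac14F_{\mu\nu}F^{\mu\nu}+\bar\psi\,i\gamma^\mu\mathcal D_\mu\psi+\frac{\alpha\phi}{4\pi f_a}F_{\mu\nu}\tilde F^{\mu\nu}.\tag{2.1}$$

Here $\psi$ is a massless Dirac fermion of charge $Q$, and $\alpha=g^2/4\pi$. We define

$$e=g|Q|,\qquad f=2Q^2f_a,\qquad C=\frac{e^2}{2\pi^2},\qquad\mu=\frac{\langle\dot\phi\rangle}{f},\qquad\xi=\frac{C\mu}{2H}.\tag{2.2}$$

Fields and densities are physical rather than comoving unless stated otherwise. Angle brackets denote volume averages.

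The fermion is fully quantum and may be in any state. The gauge field is classical, smooth and statistically homogeneous, and otherwise arbitrary. The inflaton is either homogeneous with any potential, or inhomogeneous with a quadratic potential and $V''\ge0$. We regard the model as an effective theory with cutoff $\Lambda$, and $e$ is the coupling at that scale.

### 2.2 Conservation equations

Let $n$ be the chiral charge density, $\rho_A=\frac12\langle\mathbf E^2+\mathbf B^2\rangle$ the Maxwell energy density, and $\rho$ the sum of $\rho_A$ and the fermion energy density. We take as input the standard Ward identities, with terms suppressed by powers of $\Lambda$ dropped. The chiral anomaly [15] and energy conservation give

$$\dot n+3Hn=C\langle\mathbf E\cdot\mathbf B\rangle,\tag{2.3}$$

$$\dot\rho+4H\rho=\frac Cf\langle\dot\phi\,\mathbf E\cdot\mathbf B\rangle+H\Theta .\tag{2.4}$$

The current only exchanges energy within $\rho$, so it appears in neither equation.

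The term $\Theta$ contains the trace anomaly [16], whose magnitude is $(e^2/12\pi^2)|\langle\mathbf B^2-\mathbf E^2\rangle|$. Its pure curvature part is state independent and separately conserved, so we omit it from $\rho$. We also let $\Theta$ include the energy of the vacuum modes that seed the classical field. All we need is

$$\Theta\le\theta\rho_A+s_0,\qquad\theta\equiv\frac{e^2}{6\pi^2}.\tag{2.5}$$

Seeding at momentum $2\xi H$ contributes $C^4\mu^4/2\pi^2$ to $s_0$. For $e^2=1/2$ this is about $2\times10^{-7}\mu^4/\pi^2$.

The fluctuation $\delta\phi=\phi-\langle\phi\rangle$ carries the energy

$$\rho_{\delta\phi}=\frac12\Big\langle\delta\dot\phi^2+\frac{(\nabla\delta\phi)^2}{a^2}+V''\delta\phi^2\Big\rangle\ge0 .$$

Its equation of motion gives

$$\dot\rho_{\delta\phi}=-H\Sigma-\frac Cf\langle\delta\dot\phi\,\mathbf E\cdot\mathbf B\rangle,\qquad\Sigma\equiv\Big\langle3\,\delta\dot\phi^2+\frac{(\nabla\delta\phi)^2}{a^2}\Big\rangle\ge0 .\tag{2.6}$$

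Now define

$$\Omega=\rho+\rho_{\delta\phi}-\mu n,\qquad\mu_*=\mu-\frac{\dot\mu}{3H}.$$

Combining Eqs. (2.3), (2.4) and (2.6) eliminates $\mathbf E\cdot\mathbf B$ and leaves

$$\dot\Omega=-H\,(4\rho-\Theta+\Sigma-3\mu_*n).\tag{2.7}$$

### 2.3 Overall picture

As an illustration, take a stationary state with $\Theta=\Sigma=0$. Eq. (2.7) then gives $\rho=\frac34\mu n$. Free fermions with chiral charge $n$ have at least the energy of a degenerate gas, $\frac34(3\pi^2)^{1/3}|n|^{4/3}$. Together these imply $n\le\mu^3/3\pi^2$.

This is not yet a proof, because the fermions are not free. A magnetic field accumulates states at zero energy in the lowest Landau level. A helical field also gives the Dirac sea a chiral charge of its own. We must show that neither effect provides a cheaper way of storing charge.

## 3 Energy cost of chiral charge in an arbitrary gauge field

In this section we prove the following statement. *For every fermion state, every gauge field, every $|\nu|\le\Lambda$ and every $0<W\le\Lambda$,*

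$$\rho\ \ge\ \frac12\langle\mathbf E^2\rangle+\frac{1-\delta}{2}\langle\mathbf B^2\rangle+\nu n-\frac{(\nu^2+W^2/2)^2}{12\pi^2},\qquad\delta=\theta\Big(\frac{2\nu^2}{W^2}+3\ln\frac\Lambda W+9\Big).\tag{3.1}$$

Here $\nu$ is a trial chemical potential and $W$ is a smoothing scale. We make no expansion in the field strength or its gradients.

### 3.1 Spectrum in an inhomogeneous magnetic field

At a fixed time, the right- and left-handed fermions have one-particle Hamiltonians $\pm D$, with $D=\boldsymbol\sigma\cdot(-i\nabla-e\mathbf A)$. Let $D_0$ be the free operator and $G(z)=(D-z)^{-1}$. We write $\mathrm{Tr}$ for the trace per unit volume, and set

$$\delta\mathrm{Tr}\,F=\mathrm{Tr}[F(D)-F(D_0)],\qquad b=e^2\langle\mathbf B^2\rangle .$$

**Gauge-covariant resolvent.** For $z=\lambda+i\omega$ with $\omega>0$, the free kernel is

$$G_0(\mathbf r;z)=\frac{\mathrm e^{izr}}{4\pi r}\Big[z+\Big(z+\frac ir\Big)\boldsymbol\sigma\cdot\hat{\mathbf r}\Big],\tag{3.2}$$

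and $G_0(\mathbf r;\bar z)=G_0(-\mathbf r;z)^\dagger$. Following Ref. [13], we attach a straight Wilson line:

$$K(\mathbf x,\mathbf y)=\mathrm e^{i\varphi}G_0(\mathbf r),\qquad\varphi=e\int_{\mathbf y}^{\mathbf x}\mathbf A\cdot d\mathbf l,\qquad\mathbf r=\mathbf x-\mathbf y .$$

Differentiating the phase gives

$$\nabla_{\mathbf x}\varphi-e\mathbf A(\mathbf x)=\mathbf v\equiv e\,\mathbf r\times\int_0^1du\,u\,\mathbf B(\mathbf y+u\mathbf r).\tag{3.3}$$

Therefore $(D-z)K=1+R$, where $R$ has the kernel $\mathrm e^{i\varphi}\,\boldsymbol\sigma\cdot\mathbf v\,G_0(\mathbf r)$.

This implies $G=K-GR$. Since $K(\bar z)^\dagger=K(z)$, the adjoint relation is $G=K-R(\bar z)^\dagger G$. Inserting the second into the first, we obtain the exact identity

$$G(z)=K(z)-K(z)R(z)+R(\bar z)^\dagger G(z)R(z).\tag{3.4}$$

The first term has the same diagonal as the free resolvent. On the diagonal of the second term the two Wilson lines cancel, and the integrand is

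$$\mathrm{tr}\big[\boldsymbol\sigma\cdot\mathbf v\;G_0(\mathbf r)G_0(-\mathbf r)\big]=0 .\tag{3.5}$$

It vanishes because $G_0(\mathbf r)G_0(-\mathbf r)$ is a multiple of the unit matrix. The regularized change in the trace of the resolvent is thus

$$\Phi(z)=\mathrm{Tr}\big[R(\bar z)^\dagger G(z)R(z)\big].\tag{3.6}$$

App. A makes the regularization precise.

**A bound quadratic in the field.** Applying the Cauchy–Schwarz inequality to Eq. (3.3) gives $\langle\mathbf v^2\rangle\le\frac14e^2\langle(\mathbf r\times\mathbf B)^2\rangle$. The average of the right-hand side over $\hat{\mathbf r}$ is $br^2/6$. From Eq. (3.2),

$$\mathrm{tr}\,G_0^\dagger G_0=\frac{\mathrm e^{-2\omega r}}{8\pi^2r^2}\Big(2|z|^2+\frac{2\omega}r+\frac1{r^2}\Big).$$

It follows that

$$\mathrm{Tr}\,R^\dagger R\le\frac b{12\pi}\int_0^\infty dr\,\mathrm e^{-2\omega r}\big(2|z|^2r^2+2\omega r+1\big)=\frac b{24\pi}\,\frac{\lambda^2+3\omega^2}{\omega^3},$$

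and the same holds at $\bar z$. Because $D$ is self-adjoint, $\|G\|\le1/\omega$ for any field. Hence

$$|\Phi(\lambda+i\omega)|\le\frac b{24\pi}\,\frac{\lambda^2+3\omega^2}{\omega^4}.\tag{3.7}$$

We also need the regularized form of $\delta\mathrm{Tr}\ln[(D-\lambda)^2+\omega^2]$, which is

$$L_\lambda(\omega)=-2\int_\omega^\infty d\omega'\,\mathrm{Im}\,\Phi(\lambda+i\omega').$$

The Cauchy–Riemann equations give $\partial_\lambda L_\lambda=-2\,\mathrm{Re}\,\Phi$. Integrating Eq. (3.7) in $\omega$ and in $\lambda$ then yields

$$|L_\nu|\le\frac b{12\pi}\Big(\frac{\nu^2}{3\omega^3}+\frac3\omega\Big),\qquad|L_\nu-L_0|\le\frac b{12\pi}\Big(\frac{|\nu|^3}{3\omega^4}+\frac{3|\nu|}{\omega^2}\Big).\tag{3.8}$$

### 3.2 Dirac sea and Pauli principle

Consider the right-handed fermion, and take $\nu\ge0$.

**Dirac sea.** The sea has energy $-\frac12\delta\mathrm{Tr}|D|$ and charge $-\frac12\mathrm{Tr}\,\mathrm{sgn}\,D$. The latter is the spectral asymmetry, through which the anomaly enters the gauge-invariant charge [17]. We use the representations

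$$|\varepsilon|=\frac1\pi\int_0^\infty d\omega\,\ln\Big(1+\frac{\varepsilon^2}{\omega^2}\Big),\qquad\mathrm{sgn}\,\varepsilon=\frac2\pi\int_0^\infty\frac{\varepsilon\,d\omega}{\varepsilon^2+\omega^2}.$$

They give the gauge-invariant definitions

$$\rho_{\rm sea}=-\frac1{2\pi}\int_0^\Lambda d\omega\,L_0(\omega),\qquad q_{\rm sea}=-\frac1\pi\int_0^\infty d\omega\,\mathrm{Re}\,\Phi(i\omega).\tag{3.9}$$

The charge is finite by Eq. (3.7). The logarithmic cutoff dependence of the energy is the usual charge renormalization.

**Excitations.** A level of $D$ with energy $\varepsilon$ has mean occupation $o\in[0,1]$, whatever the state. Relative to the sea, it adds to $\rho_R-\nu q_R$ the amount

$$(\varepsilon-\nu)\Big(o-\frac12+\frac12\,\mathrm{sgn}\,\varepsilon\Big)\ \ge\ -\Psi(\varepsilon),\qquad\Psi(\varepsilon)=\frac12\big(|\varepsilon-\nu|-|\varepsilon|+\nu\,\mathrm{sgn}\,\varepsilon\big).$$

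The function $\Psi$ equals $\nu-\varepsilon$ for $0<\varepsilon<\nu$ and vanishes outside $[0,\nu]$. High levels therefore contribute non-negatively, however they are cut off. Summing over levels,

$$\rho_R-\nu q_R\ge\rho_{\rm sea}-\nu q_{\rm sea}-\mathrm{Tr}\,\Psi(D).\tag{3.10}$$

The free part of the trace is $\nu^4/24\pi^2$. For the field-dependent part, App. A gives

$$\delta\mathrm{Tr}\,\Psi=\frac1{2\pi}\int_0^\infty d\omega\,\big[L_\nu-L_0+2\nu\,\mathrm{Re}\,\Phi(i\omega)\big].\tag{3.11}$$

The last term cancels the sea charge in Eq. (3.10).

**Smoothing the Fermi surface.** The bounds (3.8) are not integrable at $\omega=0$. We remove this region by adding to $\Psi(\varepsilon)$ the function $\zeta(\varepsilon-\nu)$, where

$$\zeta(y)=\frac1{2\pi}\int_0^Wd\omega\,\ln\frac{y^2+W^2/3}{y^2+\omega^2}.$$

The mean of $\omega^2$ on $[0,W]$ is $W^2/3$. Concavity of the logarithm then gives $\zeta\ge0$, so the addition can only weaken Eq. (3.10). The same fact makes $\zeta$ decay as $y^{-4}$. Its first two even moments are

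$$\int dy\,\zeta=\Big(\frac1{\sqrt3}-\frac12\Big)W^2,\qquad\int dy\,y^2\zeta=\frac13\Big(\frac14-\frac1{3\sqrt3}\Big)W^4 .$$

With the free density of states $\varepsilon^2/2\pi^2$, the free trace of $\Psi+\zeta$ is

$$\frac{\nu^4+(4\sqrt3-6)\,\nu^2W^2+\big(1-\frac{4}{3\sqrt3}\big)W^4}{24\pi^2}\ \le\ \frac{(\nu^2+W^2/2)^2}{24\pi^2}.\tag{3.12}$$

The field-dependent part of the new term is

$$\delta\mathrm{Tr}\,\zeta=\frac1{2\pi}\int_0^Wd\omega\,\big[L_\nu(W/\sqrt3)-L_\nu(\omega)\big].$$

Collecting it with Eqs. (3.9) and (3.11), the field-dependent terms in the lower bound sum to

$$-\frac1{2\pi}\Big[W L_\nu(W/\sqrt3)+\int_W^\Lambda d\omega\,L_\nu+\int_\Lambda^\infty d\omega\,(L_\nu-L_0)\Big].$$

By Eq. (3.8) and $\nu\le\Lambda$, the magnitude of this expression is at most

$$\frac b{24\pi^2}\Big[\Big(\sqrt3+\frac16\Big)\frac{\nu^2}{W^2}+3\ln\frac\Lambda W+3\sqrt3+\frac{28}9\Big]\ \le\ \frac\delta4\langle\mathbf B^2\rangle .\tag{3.13}$$

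Eq. (3.7) holds equally for $-D$, and the argument is symmetric under $\nu\to-\nu$. The left-handed fermion thus obeys the same bound for $\rho_L+\nu q_L$. Adding the two chiralities and $\rho_A$, with $n=q_R-q_L$, proves Eq. (3.1).

### 3.3 Scale-free form

Fix $0<w\le1$ and $W_0\le\Lambda$, and choose $W=\max(w|\nu|,W_0)$. Define

$$P(\nu)=\chi\,\frac{\nu^4}{12\pi^2},\qquad\chi=\Big(1+\frac{w^2}2\Big)^2,\qquad\kappa=1-\theta\Big(\frac2{w^2}+3\ln\frac\Lambda{W_0}+9\Big).$$

Eq. (3.1) then implies $\rho+\rho_0\ge\kappa\rho_A+\nu n-P(\nu)$, with $\rho_0=P(W_0/w)$. We absorb the constant $\rho_0$ into $\rho$, which only adds $4\rho_0$ to $s_0$ in Eq. (2.5). The result is

$$\rho\ge\kappa\rho_A+\nu n-P(\nu)\qquad\text{for all }|\nu|\le\Lambda .\tag{3.14}$$

We assume that the coupling is weak enough for $\kappa>\theta$, and that the values of $\nu$ used below lie under the cutoff.

With $w^2=e$, both $\kappa$ and $\chi$ tend to one as $e\to0$. For $e^2=1/2$, the value used in Ref. [3], we may take $w=0.3$ and $W_0=10^{-4}\Lambda$. This gives

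$$\kappa>\tfrac12,\qquad\chi<1.1 .$$

The constant $\rho_0$ is then about $10^{-6}P(\mu)$ for $\mu=10^{-2}\Lambda$. Lowering $W_0$ reduces it further, at a logarithmic cost in $\kappa$.

## 4 Backreaction

### 4.1 Upper bounds for an arbitrary current

**Averages over e-folds.** Consider any interval of $\mathcal N$ e-folds from $t_i$ to $t_f$, and write $\overline X=\mathcal N^{-1}\int HX\,dt$. The functions $\mu(t)$ and $H(t)>0$ are arbitrary, and the inflaton may be inhomogeneous.

Eq. (3.14) with $\nu=\mu_f$ gives $\Omega_f\ge-P(\mu_f)$. Integrating Eq. (2.7) and using Eq. (2.5), we find

$$\overline{4\rho-\theta\rho_A+\Sigma-3\mu_*n}\ \le\ \Delta\equiv\overline{s_0}+\frac{\Omega_i+P(\mu_f)}{\mathcal N}.\tag{4.1}$$

We now bound the left-hand side from below in three ways:

- Eq. (3.14) at $\nu=\mu_*$ gives $4\rho-3\mu_*n\ge4\kappa\rho_A+\mu_*n-4P(\mu_*)$.
- Applying it to only $3\rho$ gives $4\rho-3\mu_*n\ge\rho+3\kappa\rho_A-3P(\mu_*)$.
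- Eq. (3.14) at $\nu=\frac34\mu_*$ gives $4\rho-3\mu_*n\ge4\kappa\rho_A-\frac{81}{64}P(\mu_*)$.

Dropping non-negative terms, we arrive at the main result:

$$\boxed{\;\begin{aligned}\overline{\mu_*n}&\le4\,\overline{P(\mu_*)}+\Delta,\\ \overline\rho&\le3\,\overline{P(\mu_*)}+\Delta,\\(4\kappa-\theta)\,\overline{\rho_A}+\overline\Sigma&\le\tfrac{81}{64}\,\overline{P(\mu_*)}+\Delta .\end{aligned}\;}\tag{4.2}$$

The remainder $\Delta$ consists of the small seed term and a boundary term that falls as $1/\mathcal N$. No late-time state has been assumed. The fields may oscillate, burst or become turbulent.

To compare with Eq. (1.2), take constant $\mu>0$ and $H$, and drop $\Delta$. The first two bounds become $\overline n\le\chi\mu^3/3\pi^2$ and $\overline\rho\le\chi\mu^4/4\pi^2$. By Eq. (2.3), once the initial charge is diluted, $3Hn/C$ equals $\langle\mathbf E\cdot\mathbf B\rangle$ averaged over the past with weight $3H\mathrm e^{-3H(t-t')}$. We denote this average by $\langle\mathbf E\cdot\mathbf B\rangle_H$. Using $\mu=4\pi^2\xi H/e^2$,

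$$\overline{\langle\mathbf E\cdot\mathbf B\rangle_H}\le128\pi^6\chi\,\frac{\xi^3H^4}{e^8},\qquad\overline\rho\le64\pi^6\chi\,\frac{\xi^4H^4}{e^8},\qquad\overline{\rho_A}\le\frac{27\pi^6\chi}{4\kappa-\theta}\,\frac{\xi^4H^4}{e^8}.\tag{4.3}$$

The replacement of exponential growth in $\xi$ by a power law is therefore independent of the current.

**Bounds at every instant.** Let the inflaton be homogeneous, with $\mu>0$ and

$$\frac{\dot\mu}{H\mu}\ge-\Big(1-\frac\theta\kappa\Big).\tag{4.4}$$

This includes slow roll and any accelerating inflaton. Substituting $\mu n=\rho-\Omega$ in Eq. (2.7) gives

$$\frac d{dt}\Big(\frac{a^3\Omega}\mu\Big)=\frac{a^3H}\mu\Big[\Theta-\Big(1+\frac{\dot\mu}{H\mu}\Big)\rho\Big]\le\frac{a^3H}\mu\,s_0 .$$

The inequality follows from Eqs. (2.5) and (4.4), together with $\rho\ge\kappa\rho_A$, which is Eq. (3.14) at $\nu=0$. Hence

$$\Omega(t)\le\Omega_*(t)\equiv\frac\mu{a^3}\Big[\frac{a_i^3\Omega_i}{\mu_i}+\int_{t_i}^tdt'\,\frac{a^3Hs_0}\mu\Big].$$

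For constant $\mu$ and $s_0$, we have $\Omega_*\le(a_i/a)^3\Omega_i+s_0/3$. It thus contains only the diluted initial data and the seeds.

Eq. (3.14) at $\nu=\mu$ gives $\kappa\rho_A\le\Omega+P(\mu)$. At $\nu=\frac43\mu$ it gives $\frac13\mu n\le\Omega+\frac{256}{81}P(\mu)$. Since $\rho=\mu n+\Omega$, we obtain at all times

$$\boxed{\;\kappa\rho_A\le\frac{\chi\mu^4}{12\pi^2}+\Omega_*,\qquad n\le\frac{64\chi\mu^3}{81\pi^2}+\frac{3\Omega_*}\mu,\qquad\rho\le\frac{64\chi\mu^4}{81\pi^2}+4\Omega_* .\;}\tag{4.5}$$

A transient can overshoot the averaged bound on the charge by at most a factor $64/27$, up to the $\Omega_*$ term.

### 4.2 Saturation of the bounds

We now show that the weak-coupling constants in the first two lines of Eq. (4.2) cannot be lowered. We work in chiral magnetohydrodynamics, with an ideal gas of fermions and photons and the current [18]

$$\mathbf J=\sigma\mathbf E+C\mu_5\mathbf B .$$

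The conductivity $\sigma$ may be any smooth positive function of the state. This system obeys Eqs. (2.3), (2.4) and (3.14) with $\Theta=0$ and $\kappa=\chi=1$.

In this subsection $E$, $B$, $\sigma$ and $T$ are comoving, and primes denote conformal time derivatives. Let $U(S,N)$ be the comoving fluid energy as a function of comoving entropy and chiral charge. Set $m_5=\partial_NU=a\mu_5$ and $m=a\mu$, with $\mu$ and $H$ constant.

Take both fields along $(\cos kz,\sin kz,0)$, with $k$ small enough for hydrodynamics to apply and $k<Cm$ initially. Single helical modes of this kind are familiar from the chiral plasma instability [19]. The Lorentz force vanishes and the heating is uniform, so the fluid remains at rest. The equations reduce exactly to

$$B'=kE,\qquad E'=\big[C(m-m_5)-k\big]B-\sigma E,\qquad TS'=\sigma E^2,\qquad N=\frac{CB^2}{2k}.\tag{4.6}$$

The last relation integrates the anomaly equation, with chirality and helicity cancelling as they do for a state grown from the vacuum.

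At fixed $m$ there is a branch of equilibria with $E=0$, $B\neq0$ and $m_5=m-k/C$. Small deviations from it obey

$$\delta B''+\sigma\,\delta B'+C^2B^2\,(\partial_N^2U)\,\delta B=0 .$$

Since $\partial_N^2U>0$, they decay.

The variables $m$ and $\Omega_c=\frac12(E^2+B^2)+U-mN$ are slow, because $m'=a^2H\mu$ and $\Omega_c'=-Nm'$. We can therefore apply Tikhonov's theorem [20]. It states that a solution starting on a smooth, linearly asymptotically stable branch of fast equilibria converges to the slow motion along that branch, uniformly on finite intervals of slow time. Here the limit is $H/\mu\to0$ at a fixed number of e-folds.

On the branch, $B\,dB=(k/C)\,dN$ implies $d\Omega_c=T\,dS-N\,dm$. Comparing with $\Omega_c'=-Nm'$ shows that $S$ is constant. In physical variables,

$$\mu_5=\mu-\frac k{Ca},\qquad\text{entropy density}=\frac S{a^3},\qquad\rho_A=\frac{k\,n}{Ca}.$$

As $a$ grows, the fluid becomes a degenerate gas at chemical potential $\mu$. Taking first $H/\mu\to0$ and then $\mathcal N\to\infty$, we find

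$$\overline n\to\frac{\mu^3}{3\pi^2},\qquad\overline\rho\to\frac{\mu^4}{4\pi^2},\qquad\frac{e^8}{\xi^3H^4}\,\overline{\langle\mathbf E\cdot\mathbf B\rangle_H}\to128\pi^6 .\tag{4.7}$$

The last value exceeds Eq. (1.2) by a factor $6\pi^2/e^2$, so Eq. (1.2) is not a universal bound. This does not contradict Ref. [3], which neglects scattering and justifies doing so for moderate $\xi$. Our example needs collisions and very large $\xi$. We make no claim about its stability against other modes.

### 4.3 Induced current and backreaction

Where the Schwinger current is a good description, Eq. (1.2) is numerically stronger than Eq. (4.3). We now show that it then needs neither an attractor nor uniform fields. We take a homogeneous inflaton and, as in Ref. [3], omit the seeds.

Let $c=e^3/12\pi^2$. We assume only that at each point

$$\mathbf E\cdot\mathbf J\ge\frac{2c}H\,\frac{(\mathbf E\cdot\mathbf B)^2}{|\mathbf B|}.\tag{4.8}$$

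If the current (1.1) is directed along $\mathbf E$ or along $\mathbf B$, this follows from $\coth\ge1$ and $|\mathbf E\cdot\mathbf B|\le|\mathbf E||\mathbf B|$.

It also holds for the non-collinear current of Ref. [6]. That current equals Eq. (1.1) in the frame where the fields are parallel, with magnitudes $E_\parallel$ and $B_\parallel$. Boosting back with Lorentz factor $\gamma$ gives

$$\mathbf E\cdot\mathbf J=\gamma J_\parallel E_\parallel\ge\frac{2c}{H}E_\parallel^2B_\parallel .$$

Eq. (4.8) follows because $E_\parallel B_\parallel=|\mathbf E\cdot\mathbf B|$ and $B_\parallel\le|\mathbf B|$. Retarded or scale-dependent currents need not satisfy it.

Put $X=\langle\mathbf E\cdot\mathbf B\rangle$ and $y=\sqrt{2\rho_A}$. Cauchy–Schwarz gives $\langle(\mathbf E\cdot\mathbf B)^2/|\mathbf B|\rangle\ge X^2/\langle|\mathbf B|\rangle\ge X^2/y$. Poynting's theorem then becomes

$$y\dot y+2Hy^2\le2\xi HX-\frac{2c}H\,\frac{X^2}y .\tag{4.9}$$

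Maximizing over $X$ gives $\dot y+2Hy\le\xi^2H^3/2c$. For any history of $\xi$ and $H$, therefore,

$$\langle\mathbf E^2+\mathbf B^2\rangle^{1/2}\le\frac{a_i^2}{a^2}\,y_i+\frac{6\pi^2}{e^3a^2}\int_{t_i}^tdt'\,a^2\xi^2H^3 .\tag{4.10}$$

For constant $\xi$ and $H$, the last term is at most $3\pi^2\xi^2H^2/e^3$. This is the first bound in Eq. (1.2), now valid at every instant and for both fields together.

Since $y$ is bounded, $y\dot y$ drops out of the long-time average of Eq. (4.9). Jensen's inequality and minimization over $\overline y$ give

$$\xi\overline X\ \ge\ \overline y^{\,2}+\frac{c\,\overline X^2}{H^2\,\overline y}\ \ge\ 3\Big(\frac{c\,\overline X^2}{2H^2}\Big)^{2/3}.$$

Thus $\overline X\le4\xi^3H^4/27c^2$, which is the second bound in Eq. (1.2).

The gap between the two sets of bounds has a simple interpretation. At large $B/E$, the current (1.1) places the chiral charge in the lowest Landau level, which holds $eB\mu/2\pi^2$ states below $\mu$. The whole Fermi sphere holds $\mu^3/3\pi^2$. For the fields (1.2), the first number is smaller by a factor of order $e^2$. Scattering makes the remaining states available, and Eq. (4.2) allows for this.

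## 5 Phenomenological implications

We drop the remainders $\Delta$ and $\Omega_*$ in this section, and use $\chi<1.1$.

### 5.1 Inflation

By the anomaly equation, a homogeneous inflaton obeys

$$\Big(\frac d{dt}+3H\Big)\Big(\dot\phi+\frac nf\Big)=-V'(\phi).\tag{5.1}$$

In slow roll, $n/(f\dot\phi)$ is therefore the ratio of gauge friction to Hubble friction. Eq. (4.5) gives

$$\frac n{f\dot\phi}\le\frac{64\chi}{81\pi^2}\,\frac{\dot\phi^2}{f^4}<0.09\,\frac{\dot\phi^2}{f^4}.\tag{5.2}$$

Slow roll dominated by gauge friction [2] requires $\dot\phi>3f^2$, however large $\xi$ may be.

For $\dot\phi\le f^2$, the gauge friction is below 9% of the Hubble friction. During inflation $\dot\phi^2\le2H^2M_{\rm Pl}^2$, so Eq. (4.5) also limits the produced energy to 6% of the total. For an inhomogeneous inflaton with constant $\mu$, the last line of Eq. (4.2) gives $\overline\Sigma<0.012\,\dot\phi^4/f^4$. Inflaton gradients then remain small as well.

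To see when this regime applies, write $\dot\phi^2=2\epsilon H^2M_{\rm Pl}^2$. Then

$$\frac{\dot\phi}{f^2}=\Big(\frac{4\pi^2\xi}{e^2}\Big)^2\frac H{\sqrt{2\epsilon}\,M_{\rm Pl}}.$$

For $e^2=1/2$, $\xi=30$ and $\epsilon=1$, this is below one when $H\lesssim6\times10^{11}$ GeV. The high-scale benchmark of Ref. [3] has $\dot\phi\simeq10f^2$. There Eq. (5.2) is not restrictive, and a conclusion about friction still requires information on the current.

### 5.2 Leptogenesis

The inputs from inflation to baryogenesis are the chiral charge and the magnetic helicity density $h$. If both vanish initially, Eq. (2.3) implies $h=-2n/C$. At the end of inflation, Eq. (4.5) then gives

$$|h|\le\frac{256\chi}{81e^2}\,\mu^3,\qquad\frac ns\le\frac{160\chi}{9\pi^4g_*}\Big(\frac\mu{T_{\rm rh}}\Big)^3 .\tag{5.3}$$

The second bound assumes instantaneous reheating to a temperature $T_{\rm rh}$, with entropy density $s=2\pi^2g_*T_{\rm rh}^3/45$. Both limits are independent of whether the fermions thermalized during inflation.

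## 6 Conclusions and outlook

We have bounded gauge field and fermion production during axion inflation without modelling the induced current. The bounds follow from energy conservation, the anomaly, and the inequality (3.1), which shows that no magnetic field appreciably lowers the cost of storing chiral charge. They hold for inhomogeneous fields and non-stationary evolution. The averaged bounds on the charge and the total energy are optimal at weak coupling.

These general bounds scale as $e^{-8}$, compared with $e^{-6}$ in Ref. [3]. Sec. 4.2 shows that the difference cannot be removed for $\mathbf E\cdot\mathbf B$ without further assumptions. Sec. 4.3 gives one sufficient assumption, and under it the bounds (1.2) hold without the attractor postulated in Ref. [3].

Two extensions are immediate:

- **Several fermions.** For Dirac fermions of charges $Q_j$ and no initial asymmetry, $n_j=(Q_j/Q)^2n$. Choose $\nu_j=\nu|Q_j/Q|^{2/3}/Z$ with $Z=\sum_j|Q_j/Q|^{8/3}$. This replaces $P$ by $P/Z^3$, while the corrections $\delta$ and $\theta$ add over species.
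- **Chirality flips.** A phenomenological term $\Gamma n$ on the left of Eq. (2.3) replaces $\mu_*$ by $\mu_*+\Gamma\mu/3H$ in Eq. (4.2).

Our proof of Eq. (3.1) treats the gauge field as classical. We expect photon loops to change $P$ at relative order $e^2$, but have not proved this. We also do not know whether the bounds on $\rho_A$ or the instantaneous bounds are optimal. Where the actual evolution at moderate $\xi$ lies between Eqs. (1.2) and (4.3) remains a dynamical question. Any simulation that addresses it with a consistent treatment of the anomaly must respect Eq. (4.2).

## A Regularized traces

**The function $\Phi$.** Take non-real points $z_j$ in either half-plane, and coefficients with $\sum_jc_jz_j^p=0$ for $p=0,1,2$. Then $\sum_jc_jG(z_j)$ decays as $D^{-4}$ and has a finite trace per volume. In both half-planes,

$$4\pi G_0=\frac{i\boldsymbol\sigma\cdot\hat{\mathbf r}}{r^2}+\frac zr+\frac i2z^2\,\boldsymbol\sigma\cdot\hat{\mathbf r}+\text{continuous terms}.$$

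The singular terms cancel in $\sum_jc_jK(z_j)$. Its diagonal is the free one, because the Wilson line is trivial at coincident points.

In $KR$, the only term that is not integrable at coincident points is the product of the two leading singularities. It is independent of $z$, so it cancels too. The remaining diagonal has zero trace by Eq. (3.5). Eq. (3.4) therefore gives

$$\delta\mathrm{Tr}\sum_jc_jG(z_j)=\sum_jc_j\Phi(z_j).\tag{A.1}$$

Thus $\Phi$ is the subtracted Stieltjes transform of the change in the density of states, up to a quadratic polynomial common to both half-planes. By Eq. (3.7), it is the choice that vanishes as $z\to i\infty$. Since $\Phi(\bar z)=\overline{\Phi(z)}$, the change in the density of states is $\pi^{-1}\mathrm{Im}\,\Phi(\varepsilon+i0)$.

The density of states is a locally finite measure, so the integrals over $\omega$ in Sec. 3.2 converge at $\omega=0$. The function $\zeta$ is a superposition of resolvents that decays as $\varepsilon^{-4}$, so Eq. (A.1) applies to it directly.

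**Derivation of Eq. (3.11).** Stieltjes inversion gives

$$\delta\mathrm{Tr}\,\Psi=\frac1\pi\,\mathrm{Im}\int_0^\nu d\varepsilon\,(\nu-\varepsilon)\,\Phi(\varepsilon+i0).$$

We deform the contour into the vertical half-lines from $0$ and from $\nu$. The segment at infinity vanishes by Eq. (3.7). This leaves

$$\delta\mathrm{Tr}\,\Psi=\frac1\pi\int_0^\infty d\omega\,\Big[\nu\,\mathrm{Re}\,\Phi(i\omega)+\omega\,\mathrm{Im}\big(\Phi(i\omega)-\Phi(\nu+i\omega)\big)\Big].$$

Inserting $\mathrm{Im}\,\Phi=\frac12\partial_\omega L$ and integrating by parts yields Eq. (3.11). The boundary term at infinity vanishes by Eq. (3.8). The one at zero vanishes because $L$ grows at most logarithmically there.
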